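\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\WKLo}{\mathsf{WKL}_0}
\newcommand{\PRA}{\mathsf{PRA}}
\newcommand{\RT}{\mathrm{RT}^2_2}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\ADS}{\mathrm{ADS}}
\newcommand{\Ii}{\mathrm{I}\Sigma_1}
\newcommand{\II}{\mathrm{I}\Sigma^0_1}
\newcommand{\III}{\mathrm{I}\Sigma^0_2}
\newcommand{\BII}{\mathrm{B}\Sigma^0_2}
\newcommand{\tPi}{\tilde{\Pi}{}^0_3}
\newcommand{\Cod}{\mathrm{Cod}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\w}{\boldsymbol{\omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A short proof of the Patey--Yokoyama conservation theorem\\ for Ramsey's theorem for pairs}
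\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramsey's theorem for pairs and two colors ($\RT$) says that each graph on $\N$ contains an infinite clique or an infinite independent set. Patey and Yokoyama proved that $\WKLo+\RT$ is conservative over $\II$ for $\Pi^0_3$ statements with set parameters. We give a short proof of their theorem. Its combinatorial part is a single induction, which builds a homogeneous set for each of the two colors and keeps track of the sum of their exponents of largeness. It needs neither a decomposition of $\RT$ into weaker principles, nor the Ketonen--Solovay theorem, nor a pigeonhole lemma for large sets. The only Ramsey-theoretic result quoted is the ordinary finite Ramsey theorem.
\end{abstract}

\section{Introduction}

Ramsey's theorem for pairs and two colors ($\RT$) provides, for each coloring $f:[\N]^2\to 2$, an infinite set $H$ which is \emph{homogeneous}, meaning that $f$ is constant on $[H]^2$. Although it speaks of infinite sets, it is often used to prove facts about finite objects, such as the termination of a program. This raises the following question.
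\begin{quote}
\it Does $\RT$ prove any such fact that $\Sigma^0_1$-induction alone does not?
\end{quote}
Patey and Yokoyama~\cite{PY} showed that it does not, for all statements of complexity up to $\Pi^0_3$, even in the presence of weak K\"onig's lemma. As a result, $\RT$ falls within Simpson's partial realization of Hilbert's program~\cite{partial}. In this paper we derive their theorem from one short induction on finite sets (Theorem~\ref{thm:two-sets}) and a classical construction of a cut.

\subsection{Reverse mathematics}

We work with subsystems of second-order arithmetic, for which our reference is Simpson~\cite{SOSOA}. The theory $\II$ consists of the basic axioms of arithmetic and induction for $\Sigma^0_1$-formulas with set parameters, and $\Ii$ is its first-order counterpart. Adding $\Delta^0_1$-comprehension to $\II$ gives $\RCAo$, and further adding weak K\"onig's lemma gives $\WKLo$. A model of $\II$ becomes a model of $\RCAo$ once its $\Delta^0_1$-definable sets are added \cite[Section~IX.1]{SOSOA}. A \emph{$\tPi$-sentence} has the form $\forall X\,\forall x\,\exists y\,\forall z\,\theta(X,x,y,z)$, where all quantifiers of $\theta$ are bounded number quantifiers.

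\subsection{Conservation results and their proofs}\label{subsec:earlier}

Hirst~\cite{Hirst} derived the bounding principle $\BII$ from $\RT$. Cholak, Jockusch and Slaman~\cite{CJS} proved that $\RT$ is $\Pi^1_1$-conservative over $\RCAo+\III$, and Chong, Slaman and Yang~\cite{CSY} proved that it does not imply $\III$.

Patey and Yokoyama~\cite{PY} reduced $\tPi$-conservation over $\II$ to a finite problem: given $n$, find $r$ such that every coloring of the pairs from an $\w^r$-large set has an $\w^n$-large homogeneous subset. They solved it by splitting $\RT$ into the Erd\H{o}s--Moser theorem ($\EM$) and the ascending descending sequence principle ($\ADS$). Both halves use a theorem of Ketonen and Solovay~\cite{KS}. The first also uses a new \emph{grouping principle}, which they analyzed by forcing over nonstandard models and by resplendency.

Ko{\l}odziejczyk and Yokoyama~\cite{KY} gave a purely combinatorial solution, with $r=300n$. They prove in turn a pigeonhole lemma for large sets, a series of grouping lemmas, the Ketonen--Solovay theorem, a bound for $\EM$ and a bound for $\ADS$. Le Hou\'erou and Patey~\cite{LP1} lowered the exponent to $2n+3$ for sets with minimum at least $17$, which is optimal up to an additive constant. Their proof again combines a bound for a form of $\EM$ with a separate bound for transitive colorings. These two papers are the closest to ours. Theorem~\ref{thm:two-sets} below takes the place of all the intermediate results just listed.

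Stronger conservation theorems are now known. Le Hou\'erou, Patey and Yokoyama~\cite{LPY} proved $\forall\Pi^0_4$-conservation over $\RCAo+\BII$ by running the scheme above with a more elaborate notion of largeness (see also~\cite{LP2}). Patey~\cite{Patey} reports a recent proof by Hwang that $\RT$ is $\Pi^1_1$-conservative over $\RCAo+\BII$. Combined with the classical conservation results for weak K\"onig's lemma and for $\BII$, this also yields the theorem of Patey and Yokoyama. We know Hwang's work only through that report, so we cannot compare the arguments. None of the results in this subsection is used below.

\subsection{Models of arithmetic and their cuts}

Let $M\models\Ii$. A set or function is \emph{$M$-finite} if it is coded by an element of $M$, and $|E|$ denotes the cardinality of an $M$-finite set $E$ as computed in $M$.

\begin{definition}[Cut]
A \emph{cut} of $M$ is a proper initial segment $I$ which contains $1$ and is closed under addition and multiplication. We put $\Cod(M/I)=\{E\cap I\mid E\text{ is $M$-finite}\}$. The cut is \emph{semi-regular} if $E\cap I$ is bounded in $I$ whenever $E$ is $M$-finite and $|E|\in I$.
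\end{definition}

We quote the lemma that underlies the usual proof of Friedman's conservation theorem for $\WKLo$.

\begin{theorem}[Kirby and Paris~\cite{KP}; see {\cite[Section~IX.3]{SOSOA}}]\label{thm:semiregular}
If $I$ is a semi-regular cut of $M\models\Ii$, then $(I,\Cod(M/I))\models\WKLo$.
\end{theorem}

\subsection{Notation}

The standard natural numbers form the set $\omega$, while $\N$ refers to the numbers of the theory in which we argue. The bold symbol $\w$ occurs only in the names of largeness notions. For sets of numbers, $A<B$ means that each element of $A$ is below each element of $B$, and $k<B$ means $\{k\}<B$. The set of two-element subsets of $X$ is $[X]^2$. We write $f(x,y)$ for $f(\{x,y\})$, whichever of $x$ and $y$ is smaller.

We use the finite Ramsey theorem with the bound of Erd\H{o}s and Szekeres~\cite{ES}: \emph{if $|X|\ge 4^t$, then every $f:[X]^2\to2$ has a homogeneous set of size $t$.} Its usual proof goes through in $\Ii$.

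\subsection{Structure of this paper}

We prove the following statement, which is the main theorem of~\cite{PY}.

\begin{theorem*}[Patey and Yokoyama]
Every $\tPi$-sentence provable in $\WKLo+\RT$ is provable in $\II$.
\end{theorem*}

Section~\ref{sec:largeness} contains the combinatorics. Making a coloring constant between blocks is the idea behind the groupings of~\cite{PY}. Doing so by testing each block against all earlier points and one point of each later block comes from~\cite{KY}. Sparse sets are used in~\cite{KY}, and in~\cite{LP1} they also serve to absorb finite Ramsey numbers. Our contribution is the induction hypothesis of Theorem~\ref{thm:two-sets}. Its way of counting both colors together is modeled on the familiar proof that a cograph on $N$ vertices has a clique and an independent set whose sizes multiply to at least $N$, a fact used by Erd\H{o}s and Hajnal~\cite{EH}.

Section~\ref{sec:conservation} deduces the conservation theorem. It is a direct form of the indicator argument of Kirby and Paris~\cite{KP,Paris}, which was applied to $\RT$ by Bovykin and Weiermann~\cite{BW} and adapted to $\tPi$-sentences in~\cite{PY}. The observation that homogeneity takes care of semi-regularity also comes from these works.

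\section{Largeness}\label{sec:largeness}

In this section, the sets whose largeness we consider consist of positive integers.

\subsection{$\w^n$-largeness}

The following notion is due to Ketonen and Solovay~\cite{KS}. As in~\cite{LP2}, we state it without ordinals.

\begin{definition}[$\Ii$]
A nonempty finite set $X$ is always \emph{$\w^0$-large}. It is \emph{$\w^{n+1}$-large} if, for $m=\min X$, it has $\w^n$-large subsets $X_1,\dots,X_m$ with $m<X_1<\dots<X_m$.
\end{definition}

The $\w^{n+1}$-large subsets of an interval $[1,b]$ are found from the $\w^n$-large ones by a bounded search. So ``$X$ is $\w^n$-large'' is a primitive recursive relation of $X$ and $n$. The following facts are immediate from the definition.
\begin{itemize}
\item[(L1)] If $1\le j\le k<H$ and $\{k\}\cup H$ is $\w^n$-large, then so is $\{j\}\cup H$.
\item[(L2)] If $X$ is $\w^n$-large and $r<n$, then $X\setminus\{\min X\}$ has an $\w^r$-large subset.
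\item[(L3)] If $X$ is $\w^n$-large and $n\ge1$, then $|X|>\min X$.
\end{itemize}
The next lemma is also standard.

\begin{lemma}\label{lem:existence}
For each $n\in\omega$, $\RCAo$ proves that every infinite set has an $\w^n$-large subset.
\end{lemma}

\begin{proof}
We use external induction on $n$, the case $n=0$ being trivial. Assume the statement for $n$, and let $U$ be infinite with minimum $m$. Every tail of $U$ has an $\w^n$-large subset. By $\Sigma^0_1$-induction, for every $j$ there are $\w^n$-large subsets of $U$ with $m<X_1<\dots<X_j$. For $j=m$, the set $\{m\}\cup X_1\cup\dots\cup X_m$ is $\w^{n+1}$-large.
\end{proof}

\subsection{Largeness of homogeneous sets}

\begin{definition}[$\Ii$]
A set $X$ is \emph{sparse} if $y\ge 2^{12x}$ for all $x<y$ in $X$.
\end{definition}

Subsets of sparse sets are sparse. We look for homogeneous subsets of a large sparse set by induction on its exponent, and we strengthen the statement in two ways to make the induction work. First, we ask for a homogeneous set of each color. At every step one of the two gains an exponent, and it does not matter which. Second, we ask that an auxiliary coloring $g$ of points be constant on their union. The induction hypothesis then does the work of making $f$ constant between blocks.

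\begin{theorem}[$\Ii$]\label{thm:two-sets}
Let $n<k$, and let $X$ be a sparse $\w^n$-large set with $\min X\ge 2^{6k}$. For all $f:[X]^2\to2$ and $g:X\to\{0,1\}^k$, there are nonempty sets $H_0,H_1\subseteq X$ and numbers $n_0,n_1$ with $n_0+n_1=n$ such that
\begin{itemize}
\item[\rm(a)] $g$ is constant on $H_0\cup H_1$;
\item[\rm(b)] for each $c<2$, all pairs from $H_c$ have $f$-color $c$;
\item[\rm(c)] for each $c<2$, the set $\{k\}\cup H_c$ is $\w^{n_c}$-large.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $n$, for all $k,X,f,g$ at once. The conclusion is a primitive recursive property of these data, so this is a $\Pi_1$-induction, which is available in $\Ii$. For $n=0$, take $H_0=H_1=\{\min X\}$.

Assume the theorem for $n$, and let $k,X,f,g$ satisfy its hypotheses for $n+1$. Put $m=\min X$, and fix $\w^n$-large subsets of $X$ with $m<X_1<\dots<X_m$. Let $p_i$ be the largest element of $X$ below $X_i$, and put $k_i=2p_i$. Then $n<k\le m\le p_i$, and $\min X_i\ge 2^{6k_i}$ by sparseness. So the induction hypothesis applies to $X_i$ with the parameter $k_i$.

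\medskip\noindent
\emph{Step 1: treat the blocks from right to left.}
For $i=m,m-1,\dots,1$ we choose a set $Y_i\subseteq X_i$ and a point $y_i\in Y_i$. Given $y_{i+1},\dots,y_m$, let
\[
W_i=X_1\cup\dots\cup X_{i-1}\cup\{y_{i+1},\dots,y_m\}.
\]
The blocks before $X_i$ lie in $(m,p_i]$, so $|W_i|\le(p_i-m)+m=p_i$. For $x\in X_i$, let $g_i(x)$ be the string $g(x)$ followed by the bits $f(w,x)$ for $w\in W_i$, in increasing order of $w$. Its length is at most $k+p_i\le k_i$, and we pad it with zeros to length $k_i$.

The induction hypothesis for $k_i,X_i,f,g_i$ gives sets $H^i_0,H^i_1\subseteq X_i$ and numbers with $n^i_0+n^i_1=n$. Take the solution with the least code, so that the construction is a primitive recursion. Put $Y_i=H^i_0\cup H^i_1$ and $y_i=\min Y_i$. Then
\begin{equation}\label{eq:between}
f(x,y)=f(x,y_j)=f(y_i,y_j)\qquad\text{whenever $i<j$, $x\in Y_i$ and $y\in Y_j$.}
\end{equation}
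The first equality holds because $x\in W_j$ and $g_j$ is constant on $Y_j$. The second holds because $y_j\in W_i$ and $g_i$ is constant on $Y_i$. Also, $g$ is constant on each $Y_i$.

\medskip\noindent
\emph{Step 2: select $2k$ blocks that behave alike.}
Label each index $i$ with the pair $(g(y_i),n^i_0)$. There are at most $2^k(n+1)\le2^{2k}$ labels and $m\ge2^{6k}$ indices, so at least $4^{2k}$ indices share a label. By the finite Ramsey theorem, among them are $i_1<\dots<i_{2k}$ such that $\{y_{i_1},\dots,y_{i_{2k}}\}$ is homogeneous, say with color $c$. Let $(n_0,n_1)$ be the common value of $(n^i_0,n^i_1)$ on the selected indices, and put
\[
H_c=H^{i_1}_c\cup\dots\cup H^{i_{2k}}_c,\qquad H_{1-c}=H^{i_1}_{1-c}.
\]

We claim that these sets satisfy (a)--(c) with the exponents $n_c+1$ and $n_{1-c}$, whose sum is $n+1$. Condition (a) holds because the selected indices share a label. Condition (b) holds within each block by the induction hypothesis, and between blocks by~\eqref{eq:between}. The set $\{k\}\cup H_{1-c}$ is $\w^{n_{1-c}}$-large by (L1), since $k\le k_{i_1}$.

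Finally, if $i<j$ are selected indices, then $\min H^i_c\le p_j\le k_j$, so $\{\min H^i_c\}\cup H^j_c$ is $\w^{n_c}$-large by (L1). The pairs $(i_1,i_2),(i_3,i_4),\dots,(i_{2k-1},i_{2k})$ thus give $k$ subsets of $H_c$, each $\w^{n_c}$-large and lying below the next. Hence $\{k\}\cup H_c$ is $\w^{n_c+1}$-large.
\end{proof}

\begin{corollary}[$\Ii$]\label{cor:ramsey}
If $X$ is sparse and $\w^{2r+1}$-large, and $\min X\ge2^{6(2r+2)}$, then every $f:[X]^2\to2$ has an $\w^r$-large homogeneous set.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:two-sets} with $n=2r+1$, $k=2r+2$ and $g$ constant. For some $c$ we have $n_c>r$. By (c) and (L2), $H_c$ has an $\w^r$-large subset.
\end{proof}

Little is lost numerically by this short route. Under similar assumptions on sparseness and on the minimum, Le Hou\'erou and Patey~\cite{LP1} obtain the slightly sharper bound $\w^{2r}\cdot4$, that is, four successive $\w^{2r}$-large sets.

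\section{Conservation theorem for $\RT$}\label{sec:conservation}

Corollary~\ref{cor:ramsey} roughly halves the exponent. A nonstandard exponent therefore survives any standard number of applications, and this lets us treat all the colorings of a countable model one after another.

\begin{definition}
Let $M\models\Ii$. An $M$-finite set $Z$ is \emph{good} if there is $n\in M\setminus\omega$ such that, in $M$, the set $Z$ is sparse and $\w^n$-large and $\min Z\ge2^{6n}$.
\end{definition}

\begin{lemma}\label{lem:cut}
Let $Z$ be a good set in a countable model $M\models\Ii$. Then $M$ has a cut $I$ such that $I<\max Z$, the set $Z\cap I$ is unbounded in $I$, and $(I,\Cod(M/I))\models\WKLo+\RT$.
\end{lemma}

\begin{proof}
List the $M$-finite colorings $[Z]^2\to2$ as $f_s$ for $s\in\omega$. We choose good sets $Z=Z_0\supseteq Z_1\supseteq\cdots$ such that $Z_{s+1}$ is $f_s$-homogeneous and $\min Z_s<\min Z_{s+1}$. Suppose that $n$ witnesses that $Z_s$ is good. The number $r=\lfloor n/2\rfloor-1$ is nonstandard and satisfies $2r+2\le n$. By (L2), $Z_s\setminus\{\min Z_s\}$ has an $\w^{2r+1}$-large subset. Within it, Corollary~\ref{cor:ramsey} gives an $\w^r$-large $f_s$-homogeneous set $Z_{s+1}$, which is good with witness $r$.

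Let
\[
I=\{x\in M\mid x\le\min Z_s\text{ for some }s\in\omega\}.
\]
For each $s$, the numbers $\min Z_t$ with $t\ge s$ increase strictly and belong to $Z_s$. Hence $Z_s\cap I$ is unbounded in $I$, and $I<\max Z_s$. Since $Z$ is sparse, $I$ is closed under addition and multiplication. So $I$ is a cut.

To verify $\RT$, let $f:[I]^2\to2$ belong to $\Cod(M/I)$, and let $E$ be an $M$-finite set such that $E\cap I$ is the graph of $f$. Color a pair $x<y$ from $Z$ with $1$ if $\langle x,y,1\rangle\in E$, and with $0$ otherwise. This coloring is some $f_s$, and it agrees with $f$ on $[Z\cap I]^2$. Thus $Z_{s+1}\cap I$ is an unbounded $f$-homogeneous set in $\Cod(M/I)$.

To verify $\WKLo$, it suffices by Theorem~\ref{thm:semiregular} to show that $I$ is semi-regular. Let $E$ be $M$-finite with $|E|\in I$. Color a pair $x<y$ from $Z$ with $1$ if $E$ meets $[x,y)$, and with $0$ otherwise. Take $s$ so large that $Z_s$ is homogeneous for this coloring and $\min Z_s>|E|$. By (L3), the pairs of consecutive elements of $Z_s$ determine more than $|E|$ disjoint intervals $[x,y)$, and one of these must miss $E$. So $Z_s$ has color $0$, and $E$ misses $[\min Z_s,\max Z_s)$. Since $I<\max Z_s$, the set $E\cap I$ is bounded by $\min Z_s\in I$.
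\end{proof}

We can now prove the main theorem.

\begin{theorem}[Patey and Yokoyama~\cite{PY}]\label{thm:main}
Every $\tPi$-sentence provable in $\WKLo+\RT$ is provable in $\II$.
\end{theorem}

\begin{proof}
Suppose that $\II$ does not prove $\varphi\equiv\forall X\,\forall x\,\exists y\,\forall z\,\theta(X,x,y,z)$, where $\theta$ is bounded. Take a countable model $(M,S)\models\II+\neg\varphi$ with $M$ nonstandard. After adding the $\Delta^0_1$-definable sets, we may assume that it satisfies $\RCAo$. Fix $A\in S$ and $a\in M$ such that $\forall y\,\exists z\,\neg\theta(A,a,y,z)$ holds in $(M,S)$.

Inside $(M,S)$, put $u_0=a+1$, and let $u_{i+1}$ be the least $u\ge2^{12u_i}$ such that
\[
\forall y<u_i\ \exists z<u\ \neg\theta(A,a,y,z).
\]
Such a $u$ exists by $\Sigma^0_1$-bounding, so this recursion defines an increasing function in $\RCAo$. Its range $U\in S$ is infinite and sparse. By Lemma~\ref{lem:existence}, applied to tails of $U$, the $\Sigma^0_1$-formula
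\begin{center}
``$U$ has an $\w^n$-large subset with minimum at least $2^{6n}$''
\end{center}
holds for every $n\in\omega$. By $\Sigma^0_1$-overspill it holds for some nonstandard $n$. So $U$ has a good subset $Z$. Let $I$ be the cut given by Lemma~\ref{lem:cut}.

We have $a\in I$ because $a<\min Z$. We have $A\cap I\in\Cod(M/I)$ because $A\cap[0,\max Z]$ is $M$-finite. Given $y\in I$, choose $u,v\in Z\cap I$ with $y<u<v$. By the definition of $U$, some $z<v$ satisfies $\neg\theta(A,a,y,z)$ in $(M,S)$. This $z$ lies in $I$. Since $\theta$ is bounded, $\neg\theta(A\cap I,a,y,z)$ holds in $(I,\Cod(M/I))$. Hence $(I,\Cod(M/I))$ is a model of $\WKLo+\RT+\neg\varphi$.
\end{proof}

By Parsons' theorem, $\Ii$ is $\Pi_2$-conservative over primitive recursive arithmetic $\PRA$ (see \cite[Section~IX.3]{SOSOA}). We therefore recover the following consequence, also drawn in~\cite{PY}.

\begin{corollary}
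Every $\Pi_2$-sentence provable in $\WKLo+\RT$ is provable in $\PRA$. In particular, $\WKLo+\RT$ does not prove that the Ackermann function is total.
\end{corollary}

\section{Open questions}

The $\forall\Pi^0_4$-conservation theorem of~\cite{LPY} rests on $\w^n$-largeness$(\theta)$, a variant of largeness in which successive blocks are separated by witnesses for a fixed $\Pi^0_3$-formula. The exponent needed to obtain $\w^n$-large$(\theta)$ homogeneous sets is exponential in $n$ in~\cite{LPY}. It is made polynomial in~\cite{LP2} by means of Milliken's tree theorem. We expect that the induction of Theorem~\ref{thm:two-sets} can be adapted to answer the following question positively, but we do not pursue this here.

\begin{question}
Does Corollary~\ref{cor:ramsey} hold for $\w^r$-largeness$(\theta)$, with $2r+1$ replaced by another linear function of $r$ and the lower bound on $\min X$ adjusted accordingly?
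\end{question}

\end{document}
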